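\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=3pt,leftmargin=2.5em,label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newenvironment{demo}[1]
  {\par\medskip\refstepcounter{thm}\noindent\textsc{\thethm.\ #1.}\ \ignorespaces}
  {\par\medskip}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Soc}{Soc}
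\DeclareMathOperator{\coker}{coker}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frp}{\mathfrak p}
\newcommand{\sO}{\mathscr O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sfh}{\mathsf h}
\newcommand{\dcx}[1]{\omega^\bullet_{#1}}

\begin{document}

\title[The Koll\'ar--Kov\'acs flatness theorem]
{A short proof of the Koll\'ar--Kov\'acs flatness and base change theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar and Kov\'acs proved that, near a fiber with liftable local cohomology, the
relative dualizing complex of a flat morphism has flat cohomology sheaves whose
formation is compatible with base change. We give a short proof in the same
generality. The point is that lifting local cohomology in one degree is equivalent to
the flatness of one cokernel in the dual of a free resolution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
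\tableofcontents

\section{Introduction}\label{sec:intro}

\noindent
The relative dualizing complex $\dcx{X/B}$ of a flat morphism is compatible with
derived base change. Its individual cohomology sheaves $\sfh^{-i}(\dcx{X/B})$, among
them the relative canonical sheaf, behave less well. Once the fibers fail to be
Cohen--Macaulay, these sheaves need not be flat over $B$, and they need not restrict
to the corresponding sheaves on the fibers. Koll\'ar and Kov\'acs \cite{KK20} found a
condition on a single fiber that excludes both problems.

\begin{defn}[\cite{KK20}]\label{def:liftable}
A noetherian local algebra $T$ over a noetherian ring $A$ has \emph{liftable local
cohomology over $A$} if every surjection $(R,\frn)\to T$ of noetherian local
$A$-algebras with nilpotent kernel induces surjections $H^i_\frn(R)\to H^i_\frn(T)$
in all degrees $i$.

A $B$-scheme $Y$ has \emph{liftable local cohomology over $B$} if this holds for
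every local ring $\sO_{Y,y}$ and every affine open $\Spec A\subseteq B$ containing
the image of $y$.
\end{defn}

\begin{rem}
Du~Bois singularities in characteristic $0$ and $F$-anti-nilpotent singularities in
characteristic $p$ have this property over their ground field; see
\cite[Lemma~3.3, Remark~3.4]{MSS17} and \cite{KK20}. This covers semi-log-canonical
and $F$-pure singularities. These facts are needed only to apply the next theorem,
and we do not revisit them.
\end{rem}

The purpose of this note is to give a simpler proof of the main theorem of
\cite{KK20}.

\begin{thm}[Koll\'ar--Kov\'acs; = Theorem~\ref{thm:main}]\label{thm:main-intro}
Let $B$ be a locally noetherian scheme and let $f:X\to B$ be flat and essentially of
finite type. Suppose that the fiber $X_b$ over a point $b\in B$ has liftable local
cohomology over $B$. Then $X_b$ is contained in an open set $U\subseteq X$ for which
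all the sheaves $\sfh^{-i}(\dcx{U/B})$, $i\in\bZ$, are flat over $B$ and commute with
arbitrary base change.
\end{thm}

Locally and up to a shift, $\dcx{X/B}$ is the dual $K^\bullet$ of a free resolution
of $\sO_X$ on a smooth ambient space. We study the cokernels of the differentials of
$K^\bullet$ in place of its cohomology. If the cokernels are flat, then both
conclusions of Theorem~\ref{thm:main-intro} follow at once. Moreover, cokernels
\emph{always} commute with base change, so their flatness can be tested over Artinian
bases without taking a limit. There a socle argument and local duality identify it
with the lifting condition, one degree at a time.

\begin{thm}[= Theorem~\ref{thm:coker}]\label{thm:coker-intro}
Let $(A,\frm)\to(P,\frn)$ be a flat local homomorphism of noetherian local rings such
that $P/\frm P$ is regular of dimension $n$. Let $M$ be a finite $P$-module that is
flat over $A$, let $F_\bullet$ be a resolution of $M$ by finite free $P$-modules, and
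put $K^\bullet=\Hom_P(F_\bullet,P)$. For each $j\in\bZ$ the following are equivalent:
\begin{enumerate}
\item $\coker(K^{j-1}\to K^j)$ is flat over $A$;
\item $H^{n-j}_\frn(M/\frm^qM)\to H^{n-j}_\frn(M/\frm M)$ is surjective for every
$q\geq1$.
\end{enumerate}
\end{thm}

This also gives a necessary and sufficient condition for a single sheaf
$\sfh^{-i}(\dcx{X/B})$ to commute with base change; see Corollary~\ref{cor:degree}.

\begin{demo}{Earlier work}
The proof in \cite{KK20} first treats an Artinian base, by inductions along
composition series of the base ring and of its canonical module. It then reaches a
general base through derived limits, derived completion and the exchange property for
Ext of \cite[1.9]{AK80}. None of these steps is needed below. We do keep from
\cite{KK20} the idea of using local duality on the infinitesimal neighborhoods of the
fiber, together with the canonical module of the Artinian base and its socle.

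Other proofs are known in more restrictive settings. For projective families with
Du~Bois fibers there is a global argument \cite{KK10}. Over the base $k[t]$, which is
the case behind the theorem of Conca and Varbaro on square-free initial ideals
\cite{CV20}, there are proofs by Varbaro \cite{Var21} and Yu \cite{Yu22} in the
language of \emph{fiber-full modules}. Lifting conditions in a limited range of
degrees are studied in \cite{Yu22} and \cite{KK23}.

The result closest to Theorem~\ref{thm:coker-intro} is due to Cid-Ruiz
\cite[Theorem~A]{CR21}. For graded modules that are free over a noetherian local
base, he shows that lifting in all degrees is equivalent to the freeness of all the
Ext modules. His proof uses composition series, induction on length and the theorem
on formal functions. Our first step in Proposition~\ref{prop:artin}, which dualizes
the lifting condition, is the local form of \cite[Lemma~2.4]{CR21}, and the cokernels
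appear in an auxiliary role in \cite[Lemma~2.10]{CR21}.

We claim no novelty for our two lemmas. Lemma~\ref{lem:complex} belongs to
Grothendieck's theory of cohomology and base change, cf.\ \cite[III.12]{Har77}. For
finite modules, Lemma~\ref{lem:socle} is a case of the way free summands are counted
in the theory of the $F$-signature, cf.\ \cite{Yao06}. The simplification comes from
applying that lemma to the cokernels of $K^\bullet$.
\end{demo}

\begin{demo}{The organization of the paper}
Section~\ref{sec:examples} contains two illustrations and is not used later. The
socle criterion is proved in Section~\ref{sec:modules} and combined with local
duality in Section~\ref{sec:duality}. Both theorems are deduced in
Section~\ref{sec:base-change}.
\end{demo}

\begin{demo}{The relative dualizing complex}\label{say:dualizing}
Let $f:X\to B$ be flat and essentially of finite type, with $B$ locally noetherian.
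Thus $f$ is locally of the form $\Spec R\to\Spec A$, where $R$ is a quotient of a
localization $P$ of $A[t_1,\dots,t_N]$. On such a chart $\dcx{X/B}$ is given by
\[
\RHom_P(R,\Omega^N_{P/A})[N]\simeq\RHom_P(R,P)[N];
\]
see \cite[III.8]{Har66} and \cite[\S1]{AILN10}. For any morphism $Z\to B$, the
derived pull-back of $\dcx{X/B}$ to $X_Z=X\times_BZ$ is $\dcx{X_Z/Z}$, cf.\
\cite[Tag~0E2Y]{Stacks}. This yields natural maps
\[
\sfh^{-i}(\dcx{X/B})\otimes_{\sO_B}\sO_Z\longrightarrow\sfh^{-i}(\dcx{X_Z/Z}),
\]
and $\sfh^{-i}(\dcx{X/B})$ \emph{commutes with arbitrary base change} if they are
isomorphisms for all $Z$.

Suppose that $R$ has a bounded resolution $F_\bullet$ by finite free $P$-modules.
Then $K^\bullet=\Hom_P(F_\bullet,P)$ is a bounded complex of flat $A$-modules and
$K^\bullet[N]$ represents $\dcx{X/B}$. Hence, for an $A$-algebra $A'$ and
$Z=\Spec A'$, the map above is given on this chart by the canonical map
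\begin{equation}\label{eq:bc}
H^{N-i}(K^\bullet)\otimes_AA'\longrightarrow H^{N-i}(K^\bullet\otimes_AA').
\end{equation}
\end{demo}

\begin{demo}{Standard facts}\label{say:facts}
Besides elementary commutative and homological algebra we use the following. All
rings in this list are noetherian.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F:canonical}
Let $(A,\frm,k)$ be Artinian local and $E$ the injective hull of $k$. Then $E$ is a
faithful $A$-module. If $A\to P$ is a flat local homomorphism and $P/\frm P$ is
regular of dimension $n$, then $P$ is Cohen--Macaulay of dimension $n$, with
canonical module $P\otimes_AE$ \cite[2.1.7, 3.2.12, 3.3.14]{BH98}.
\item\label{F:duality}
(Local duality.) Let $(P,\frn)$ be Cohen--Macaulay local of dimension $n$, with
canonical module $W$. Then $H^{n-j}_\frn(L)\simeq\Ext^j_P(L,W)^\vee$ for all $j$,
naturally in the finite $P$-module $L$. Here $(-)^\vee$ is the Matlis dual over $P$,
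an exact and faithful functor \cite[3.5.8, 3.5.9]{BH98}.
\item\label{F:local}
Let $(A,\frm)\to P$ be a local homomorphism of local rings. A finite $P$-module $C$
is flat over $A$ if and only if $C/\frm^qC$ is flat over $A/\frm^q$ for every
$q\geq1$ \cite[22.3]{Mat86}.
\item\label{F:open}
Let $P$ be a finitely generated $A$-algebra and $C$ a finite $P$-module. The set of
$\frp\in\Spec P$ for which $C_\frp$ is flat over $A$ is open \cite[24.3]{Mat86}. The
same then holds for a localization of $P$, as each finite module over it is a
localization of a finite $P$-module.
\end{enumerate}
Unadorned tensor products are taken over $A$.
\end{demo}

\section{Examples}\label{sec:examples}

\noindent
The mechanism of the proof can already be seen for a $1\times1$ matrix.

\begin{exmp}
Let $(A,\frm,k)$ be an Artinian local ring and $k\subseteq E$ an injective hull. For
$a\in\frm$ let $K^\bullet$ be the complex $A\xrightarrow{\,a\,}A$ in degrees $0$ and
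$1$. The map $H^1(K^\bullet\otimes k)\to H^1(K^\bullet\otimes E)$ is $k\to E/aE$. If
$a\neq0$, then $aE$ is nonzero and therefore contains $k$. So this map is injective
exactly when $a=0$, that is, exactly when the cokernel $A/(a)$ is flat.
\end{exmp}

\begin{exmp}[\emph{Colliding skew lines}]
Let $A=k[t]_{(t)}$, let $(P,\frn)$ be the local ring of $A[u,v,w]$ at $(t,u,v,w)$,
and put $I'=(u,v)$, $I''=(u-t,w)$ and $R=P/(I'\cap I'')$. The exact sequence
\[
0\to R\to P/I'\oplus P/I''\to k\to0
\]
shows that $R$ is flat over $A$, that $H^0_\frn(R)=0$ and that $H^1_\frn(R)=k$. Hence
$H^0_\frn(R/t^qR)\simeq k$, and the map to $H^0_\frn(R/tR)$ is multiplication by
$t^{q-1}$. Lifting thus fails in degree $0$. Here $n=3$, so
Theorem~\ref{thm:coker-intro} says that $\coker(K^2\to K^3)$ is not flat. Indeed, it
contains the $t$-torsion module $\Ext^3_P(R,P)\simeq\Ext^4_P(k,P)\simeq k$.
\end{exmp}

\section{Modules over Artinian local rings}\label{sec:modules}

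\begin{demo}{Socles}\label{say:socle}
Let $(A,\frm,k)$ be an Artinian local ring and fix an injective hull $k\subseteq E$.
For an $A$-module $L$, write $\Soc L$ for the submodule of elements killed by $\frm$.
Since $\frm$ is nilpotent, every nonzero submodule of $L$ meets $\Soc L$
nontrivially. A set of $r$ generators of $\frm$ gives an exact sequence
$0\to k\to E\to E^{\oplus r}$. Tensoring it with a flat $A$-module $G$ shows that
\begin{equation}\label{eq:socle}
\Soc(G\otimes E)=G\otimes k.
\end{equation}
\end{demo}

\begin{lem}\label{lem:socle}
An $A$-module $C$, not necessarily finite, is flat if and only if the map
$C\otimes k\to C\otimes E$ is injective.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume that it holds. By lifting a basis of
$C/\frm C$ we get a free module $G$ and a map $\pi:G\to C$ such that $\pi\otimes k$
is bijective. As $\frm$ is nilpotent, $\pi$ is surjective. By \eqref{eq:socle}, the
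restriction of $\pi\otimes E$ to the socle of $G\otimes E$ is the injective map
$G\otimes k\simeq C\otimes k\to C\otimes E$. Hence $\pi\otimes E$ is injective.

Now let $g\in\ker\pi$. Then $g\otimes e=0$ in $G\otimes E$ for every $e\in E$, so the
coordinates of $g$ annihilate $E$. Since $E$ is faithful, $g=0$. Thus $C\simeq G$ is
free.
\end{proof}

\section{Duality over Artinian local rings}\label{sec:duality}

\begin{demo}{Cokernels}
For a complex $K^\bullet$ of modules over any ring $A$ we write
\[
C^j:=\coker(K^{j-1}\to K^j).
\]
For every $A$-module $L$, the corresponding cokernel of $K^\bullet\otimes L$ is
$C^j\otimes L$. So there is an exact sequence, natural in $L$,
\begin{equation}\label{eq:coker}
0\to H^j(K^\bullet\otimes L)\to C^j\otimes L\to K^{j+1}\otimes L.
\end{equation}
\end{demo}

\begin{notation}\label{not:local}
Let $(A,\frm,k)\to(P,\frn)$ be a flat local homomorphism of noetherian local rings. A
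bar denotes reduction modulo $\frm$, and we assume that $\bar P$ is regular of
dimension $n$. Let $M$ be a finite $P$-module that is flat over $A$, let $F_\bullet$
be a resolution of $M$ by finite free $P$-modules, and put
$K^\bullet=\Hom_P(F_\bullet,P)$. The $F_j$ and $K^j$ are flat over $A$. Since $M$ is
flat as well, $F_\bullet\otimes L$ is a resolution of $M\otimes L$ for every
$A$-module $L$.
\end{notation}

\begin{prop}\label{prop:artin}
In Notation~\ref{not:local}, assume that $A$ is Artinian and let $j\in\bZ$. Then
$C^j$ is flat over $A$ if and only if $H^{n-j}_\frn(M)\to H^{n-j}_\frn(\bar M)$ is
surjective.
\end{prop}

\begin{proof}
By \ref{F:canonical}, $W=P\otimes E$ is a canonical module of $P$. So by
\ref{F:duality} the surjectivity in question is equivalent to the injectivity of
\[
\alpha:\Ext^j_P(\bar M,W)\longrightarrow\Ext^j_P(M,W).
\]
Since $\bar P$ has depth $n$, \ref{F:duality} also gives $\Ext^l_P(\bar P,W)=0$ for
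$l>0$. Thus $\bar F_\bullet$ is a resolution of $\bar M$ by modules that are acyclic
for $\Hom_P(-,W)$. The quotient map $F_\bullet\to\bar F_\bullet$ lies over
$M\to\bar M$, so $\alpha$ is the map induced on $H^j$ by the inclusion
\[
\Hom_P(\bar F_\bullet,W)\subseteq\Hom_P(F_\bullet,W)=K^\bullet\otimes E.
\]
The left side consists of the homomorphisms killed by $\frm$, so it equals
$K^\bullet\otimes k$ by \eqref{eq:socle}. Now \eqref{eq:coker} gives a commutative
diagram with exact rows
\[
\begin{CD}
0 @>>> H^j(K^\bullet\otimes k) @>>> C^j\otimes k @>>> K^{j+1}\otimes k\\
@. @VV{\alpha}V @VV{\beta}V @VV{\gamma}V\\
0 @>>> H^j(K^\bullet\otimes E) @>>> C^j\otimes E @>>> K^{j+1}\otimes E.
\end{CD}
\]
The map $\gamma$ is injective because $K^{j+1}$ is flat, and so
$\ker\alpha=\ker\beta$. By Lemma~\ref{lem:socle}, $\beta$ is injective if and only if
$C^j$ is flat.
\end{proof}

\section{Flat cokernels and base change}\label{sec:base-change}

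\noindent
We now drop the assumption that $A$ is Artinian.

\begin{thm}[= Theorem~\ref{thm:coker-intro}]\label{thm:coker}
In Notation~\ref{not:local}, let $j\in\bZ$. Then $C^j$ is flat over $A$ if and only
if
\begin{equation}\label{eq:lift}
H^{n-j}_\frn(M/\frm^qM)\longrightarrow H^{n-j}_\frn(M/\frm M)
\end{equation}
is surjective for every $q\geq1$.
\end{thm}

\begin{proof}
Reducing $A$, $P$, $M$ and $F_\bullet$ modulo $\frm^q$ preserves the assumptions of
Notation~\ref{not:local} and replaces $C^j$ by $C^j/\frm^qC^j$. By
Proposition~\ref{prop:artin}, this module is flat over $A/\frm^q$ if and only if
\eqref{eq:lift} is surjective. Now apply \ref{F:local}.
\end{proof}

The next lemma leads from the cokernels back to cohomology.

\begin{lem}\label{lem:complex}
Let $K^\bullet$ be a complex of flat modules over a ring $A$ and let $j\in\bZ$.
\begin{enumerate}
\item\label{item:bc} $C^{j+1}$ is flat if and only if
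$H^j(K^\bullet)\otimes A'\to H^j(K^\bullet\otimes A')$ is bijective for every
$A$-algebra $A'$.
\item\label{item:flat} If $C^{j+1}$ is flat, then $H^j(K^\bullet)$ is flat if and
only if $C^j$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be the image of $K^j\to K^{j+1}$ and consider the exact sequences
\[
0\to H^j(K^\bullet)\to C^j\to D\to0,
\qquad
0\to D\to K^{j+1}\to C^{j+1}\to0.
\]
Suppose that $C^{j+1}$ is flat. Then so is $D$, which gives \ref{item:flat}.
Moreover, both sequences stay exact after tensoring with $A'$. Hence
$H^j(K^\bullet)\otimes A'$ is the kernel of $C^j\otimes A'\to K^{j+1}\otimes A'$, and
this kernel is $H^j(K^\bullet\otimes A')$ by \eqref{eq:coker}.

Conversely, if $H^j(K^\bullet)\otimes A'$ maps onto that kernel, then
$D\otimes A'\to K^{j+1}\otimes A'$ is injective, so $\Tor_1^A(C^{j+1},A')=0$. Letting
$A'$ run through the quotient rings of $A$ shows that $C^{j+1}$ is flat.
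\end{proof}

\begin{thm}[= Theorem~\ref{thm:main-intro}]\label{thm:main}
Let $B$ be a locally noetherian scheme and let $f:X\to B$ be flat and essentially of
finite type. Suppose that the fiber $X_b$ over a point $b\in B$ has liftable local
cohomology over $B$. Then $X_b$ is contained in an open set $U\subseteq X$ for which
all the sheaves $\sfh^{-i}(\dcx{U/B})$, $i\in\bZ$, are flat over $B$ and commute with
arbitrary base change.
\end{thm}

\begin{proof}
Both conclusions are local on $U$, so it suffices to find a suitable neighborhood of
each point $x\in X_b$. Choose a chart $A\to P\to R$ around $x$ as in
(\ref{say:dualizing}). Let $\frp\subset P$ be the prime corresponding to $x$ and let
$\frm$ be the maximal ideal of $\sO_{B,b}$. The ring $P_\frp/\frm P_\frp$ is a
localization of a polynomial ring over $\kappa(b)$, hence regular. So
Notation~\ref{not:local} applies to $\sO_{B,b}\to P_\frp$ and $M=R_\frp=\sO_{X,x}$.

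The minimal free resolution of $R_\frp$ over $P_\frp$ reduces modulo $\frm$ to a
minimal free resolution over this regular local ring, so it is bounded. After
inverting an element of $P\setminus\frp$, it extends to a bounded resolution
$F_\bullet$ of $R$ by finite free $P$-modules. Put $K^\bullet=\Hom_P(F_\bullet,P)$.

The surjections $\sO_{X,x}/\frm^q\sO_{X,x}\to\sO_{X_b,x}$ of local $A$-algebras have
nilpotent kernel, so by assumption they induce surjections on local cohomology. By
Theorem~\ref{thm:coker}, every $C^j_\frp$ is flat over $\sO_{B,b}$, hence over $A$.
Only finitely many of the $C^j$ are nonzero. By \ref{F:open} they all become flat
over $A$ after we invert one more element of $P\setminus\frp$. Now
Lemma~\ref{lem:complex} shows that every $H^{N-i}(K^\bullet)$ is flat over $A$ and
that \eqref{eq:bc} is bijective for all $i$ and all $A$-algebras $A'$.
\end{proof}

Finally, we record what the argument gives in a single degree.

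\begin{cor}\label{cor:degree}
Let $f:(X,x)\to(B,b)$ be a flat local morphism of noetherian local schemes,
essentially of finite type. Let $\frm$ be the maximal ideal of $\sO_{B,b}$ and $d$
the transcendence degree of $\kappa(x)$ over $\kappa(b)$. For $i\in\bZ$ consider the
condition
\[
H^i_x(\sO_X/\frm^q\sO_X)\to H^i_x(\sO_{X_b})\ \text{ is surjective for every }q\geq1.
\tag{$L_i$}
\]
\begin{enumerate}
\item $\sfh^{-i-d}(\dcx{X/B})$ commutes with arbitrary base change if and only if
$(L_{i-1})$ holds.
\item In that case, $\sfh^{-i-d}(\dcx{X/B})$ is flat over $B$ if and only if $(L_i)$
holds.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $P$ and $K^\bullet$ as in the previous proof, with $P$ local. The closed fiber
of $P$ has dimension $n=N-d$, so $\sfh^{-i-d}(\dcx{X/B})$ corresponds to
$H^{n-i}(K^\bullet)$. By Theorem~\ref{thm:coker}, $(L_i)$ holds if and only if
$C^{n-i}$ is flat. Apply Lemma~\ref{lem:complex} with $j=n-i$.
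\end{proof}

\end{document}
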